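# Contractible completions of higher Bruhat–Tits buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parshin proved that his tree for PGL₂ over a two-dimensional local field is a contractible space of dimension one. We extend this to all quasi-split reductive groups over local fields of any dimension. More generally, if Γ embeds in ℝ as an ordered set, every affine Γ-building of rank r embeds equivariantly in a contractible space whose apartments are r-balls. This condition on Γ is necessary.

## 1. Introduction

### Known results

The Bruhat–Tits building over a discretely valued field is contractible [BT]. Parshin defined higher buildings for PGL_m over n-dimensional local fields [P2]. For m = n = 2 he proved the following [P1, Theorems 4 and 5].

- The building is a contractible one-dimensional space with a cell structure, and the group acts by homeomorphisms.
- Its apartments are closed intervals.
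- It projects continuously onto a compactified Bruhat–Tits tree. The fibres over vertices are compactified trees of the residue field.

In [P3] he describes the building for m = 3, n = 2. He also reports a construction for reductive groups with n = 2 in a preprint of Ginzburg and Kapranov, which I have not seen.

Bennett [Be] introduced affine buildings over arbitrary ordered abelian groups. Hébert, Izquierdo and Loisel [HIL] constructed them for quasi-split groups, together with the projections and their fibres. For value group ℤⁿ with n ≥ 2 these buildings are disconnected.

Bravo, Hébert, Izquierdo and Loisel [BHIL] therefore propose to embed them in a "connectified building" on which the group acts, motivated by the contractibility of the classical buildings. They announce a construction as forthcoming and prove tessellation theorems for one apartment as a first step. I know of no contractibility theorem in which the rank and n are both at least 2.

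### New results

Throughout, Γ is a nonzero ordered vector space over a countable field F ⊂ ℝ over which the root system is defined. For algebraic groups F = ℚ.

**Theorem A.** *Let I be an affine Γ-building of rank r ≥ 1. Suppose that Γ embeds in ℝ as an ordered set, for instance that Γ is countable. Then I is a dense subset of a canonical Hausdorff space X = X(I), on which Aut(I) acts by homeomorphisms, with the following properties.*

1. *The closure Ê of each apartment E is a closed r-ball, and X has the weak topology with respect to these balls. Any two points of X lie in a common Ê. The set Ê ∩ Ê′ is the closure of E ∩ E′.*
2. *X retracts onto each Ê. Every compact subset of X has covering dimension at most r.*
3. *For each o ∈ I there is a strong deformation retraction of X onto o that commutes with the stabilizer of o. It preserves the union X° of the interiors of the balls Ê. Hence X and X° are contractible, and so is the fixed set of any group of automorphisms fixing a point of I.*
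4. *Every reduction π: I → I′ modulo a convex subgroup of Γ (§6) extends to a continuous surjection X(I) → X(I′). Its fibre over o ∈ I′ is X(π⁻¹(o)).*

*Conversely, if an apartment can be embedded in a ball so that its half-apartments are relatively closed, then Γ embeds in ℝ as an ordered set.*

**Corollary.** *Let K be a nontrivially valued field whose value group embeds in ℝ as an ordered set, for example an n-dimensional local field. Let G be a quasi-split reductive K-group of semisimple K-rank r ≥ 1, with K Henselian if G is not split. Then G(K) acts on a contractible space as in Theorem A, which contains all rational points of the building of [HIL].*

For value group ℤⁿ this provides a connectified building as requested in [BHIL], though not necessarily the one its authors envisage. For n = 1, X° is the Bruhat–Tits building with its weak topology.

For PGL_m the same proof gives a cellular model.

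**Theorem B.** *Let K have a valuation onto ℤⁿ, ordered lexicographically, and let m ≥ 2. There is a Hausdorff PGL_m(K)-space X_{m,n}, containing the homothety classes of lattices, with properties (1)–(4). Here r = m − 1, and o is a lattice class in (3) and (4). Moreover:*

5. *X_{m,n} is partitioned into cells. The closure of each cell is a product of simplices and a finite union of cells.*
6. *Its points are the limits of classes of norms described in §7.*
7. *X_{2,2} is Parshin's tree, with his topology.*

Items 6 and 7 answer Problem 3 of [P1] for the tree.

The main difficulty is that geodesic contraction does not extend continuously across the gaps of Γ. We instead contract a sector along one fundamental coweight at a time. To make this continuous in all types, we complete the apartment using **all** linear forms rather than just the roots. Proposition 7 shows that the roots alone do not suffice for such a contraction in type D₄.

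## 2. Buildings

Let Φ be a root system with simple roots α₁,…,α_r and Weyl group W. Put M = ⊕Fα_i and A = Hom_F(M,Γ). We write χ(x) for the pairing of χ ∈ M with x ∈ A. Let C = {x : α_i(x) ≥ 0 for all i}.

Nonzero ordered F-vector spaces admit quantifier elimination [D, Ch. 1, §7]. We use the following consequences.

**(T)** A first-order sentence about ordered F-vector spaces that holds in ℝ holds in Γ. A finite system of linear inequalities with constants in a nonzero subspace H ⊂ Γ is solvable in H if it is solvable in Γ.

In particular, every W-orbit in A meets C exactly once.

Let Λ ⊂ Γ be a nonzero subgroup. Let W_Λ be the group generated by W and the translations by those τ with α(τ) ∈ Λ for all α ∈ Φ. A *half-apartment* is a set {α ≤ λ} with α ∈ Φ and λ ∈ Λ. A *polyhedron* is a finite intersection of half-apartments.

A *building over (Γ,Λ)* is a nonempty set I with a family of injective *charts* A → I, closed under precomposition with W_Λ. The images of the charts, called *apartments*, must cover I and satisfy two axioms.

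**(B1)** For charts φ and ψ, the set D = φ⁻¹(ψ(A)) is a polyhedron, and φ = ψw on D for some w ∈ W_Λ.

**(B2)** For apartments E and E′ there are finitely many apartments E_i such that every pair in E × E′ lies in some E_i.

An *automorphism* is a bijection that permutes the charts. A point o is *special* if o = φ(0) for some chart φ, which is then *centred* at o. By (B1), every apartment containing a special point has a chart centred there. If Λ = Γ, all points are special.

### Affine Γ-buildings

An affine Γ-building in Bennett's sense, with its atlas enlarged by all translations, is a building over (Γ,Γ). Indeed, (B1) is Bennett's axiom (A2).

For (B2) we use two facts from [S]. The germs of sectors at a point form a spherical building. Two sectors with the same base point and opposite germs lie in a common apartment.

Let x ∈ E and x′ ∈ E′, and take a sector S based at x that contains x′. In a spherical building, every apartment contains a chamber opposite any given chamber. So some sector Q ⊂ E based at x has germ opposite to that of S. In an apartment containing Q ∪ S, the translate Q₁ of Q based at x′ contains Q. Choose a sector Q′ ⊂ E′ based at x′ with germ opposite to that of Q₁. An apartment containing Q₁ ∪ Q′ then contains x and x′.

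This apartment depends only on the directions of Q in E and of Q′ in E′, because a polyhedron containing sectors of two opposite directions is all of A. So |W|² apartments suffice.

### Quasi-split groups

Under the hypotheses of the Corollary, [HIL] constructs an affine building over an ordered real vector space containing the value group Λ₀. The group G(K) acts on it, transitively on apartments. The walls that bound intersections of apartments, and the translation parts of the chart changes, are defined over Γ = Λ₀ ⊗ ℚ.

The points with coordinates in Γ, which we call *rational*, therefore form a building over (Γ,Γ).

### Norms

Let ω: K^× → Λ = ℤⁿ be a surjective valuation, and let Γ = ℝⁿ with the lexicographic order. Following [GI], a basis e of K^m and a point x ∈ Γ^m define the additive norm

ν_{e,x}(Σ v_i e_i) = min_i (ω(v_i) + x_i).

These norms, modulo additive constants, form a building over (Γ,Λ) of type A_{m−1}. Its special points are the lattice classes. We recall the standard verification.

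Let f_j = Σ g_{ij}e_i be another basis. By Cramer's rule, ν = ν_{e,x} is diagonal in f if and only if

Σ ν(f_j) = ω(det g) + Σ x_i.

Choose a permutation σ minimizing d = Σ_j ω(g_{σ(j)j}). Then d ≤ ω(det g) and ν(f_j) ≤ ω(g_{σ(j)j}) + x_{σ(j)} for every j. The criterion says that all these inequalities are equalities. This gives (B1).

For (B2), given ν_{e,x} and ν_{f,y}, choose (i,j) minimizing ω(g_{ij}) + x_i − y_j. Replace e_i by f_j, and replace f_k by f_k − (g_{ik}/g_{ij})f_j for k ≠ j. By the criterion, the new bases still diagonalize the respective norms. Continue in the span of the e_k with k ≠ i. This produces a common diagonalizing basis that depends only on the sequence of pivot positions.

## 3. The completed apartment

### Scales

Put J = [−1,1]. A *scale* is a nondecreasing odd map q: Γ → (−1,1) with dense image such that:

- **(S1)** q(a) > 0 for a > 0;
- **(S2)** q(a) < q(a′) implies q(a+λ) < q(a′+λ) for λ ∈ Λ;
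- **(S3)** q(a) < q(a′) and q(b) < q(b′) imply q(a+b) < q(a′+b′).

By (S2) and density, translation by λ ∈ Λ induces an increasing homeomorphism of J. We write it t ↦ t ∔ λ.

We treat two cases together. Each comes with a countable set Ψ ⊃ Φ of linear forms.

**Case U (Theorem A).** Here Λ = Γ, the scale q is strictly increasing, and Ψ = M ∖ {0}.

Such a scale exists. Any subset of ℝ has a countable subset meeting all its closed intervals [a,b] with a < b: take a countable dense subset together with the endpoints of the jumps. Since Γ is densely ordered, it thus has a countable order-dense subset. By Cantor's theorem, Γ_{>0} embeds in (0,1) with dense image, and we extend this embedding oddly.

Two such scales differ by a homeomorphism of J, so the construction will not depend on the choice.

If a countable set meets all nondegenerate closed intervals of Λ₀, its rational multiples do the same in Λ₀ ⊗ ℚ. Hence the Corollary follows from Theorem A.

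**Case P (Theorem B).** Here Φ = Ψ = A_{m−1}, Λ = ℤⁿ and Γ = ℝⁿ.

Let L₀ be a point. Obtain the ordered set L_n from [−∞,∞] by replacing each integer j with {j} × L_{n−1}. It is complete, dense and separable, with endpoints, so we may identify it symmetrically with J. Define

q_n(a₁,…,a_n) = a₁ if a₁ ∉ ℤ, and q_n(a₁,…,a_n) = (a₁, q_{n−1}(a₂,…,a_n)) if a₁ ∈ ℤ.

For a < a′, we have q_n(a) < q_n(a′) exactly when the common initial segment of a and a′ consists of integers. This gives (S1)–(S3) for q = q_n.

### Definition and first properties

A *δ-net* is a sequence a₁ < … < a_N in Γ, with N ≥ 2, such that −1 < q(a₁) < … < q(a_N) < 1 has all gaps smaller than δ. Such nets exist by density.

On an interval with no a_j in its interior, q varies by less than δ. An interval shorter than every a_{j+1} − a_j contains at most one a_j. Therefore, in the order topology of Γ,

b_l − b′_l → 0 implies q(b_l) − q(b′_l) → 0.  (3.1)

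Define ι: A → J^Ψ by ι(x)_χ = q(χ(x)). For S ⊂ A let Ŝ be the closure of ι(S). The space Â is compact and metrizable. Its points satisfy s_{−χ} = −s_χ, and we put s₀ = 0. The group W_Λ acts on Â by homeomorphisms.

**Lemma 1.** *If D = {α_j ≤ λ_j for all j} is a polyhedron, with arbitrary roots α_j, then*

D̂ = {s ∈ Â : s_{α_j} ≤ q(λ_j) for all j}.

*In particular, D ↦ D̂ commutes with finite intersections of polyhedra.*

*Proof.* One inclusion is clear. Let s = lim ι(x_l) satisfy the inequalities, and call j *tight* if equality holds. By (S1) and (S2),

q(λ_j − ε) < q(λ_j) < q(λ_j + ε) for all ε > 0 in Γ.

So α_j(x_l) → λ_j for tight j.

Take a maximal linearly independent family of tight roots and extend it to a basis of M. Change the coordinates of x_l belonging to this family to the values λ_j, and keep the other coordinates. The new points x′_l satisfy χ(x′_l − x_l) → 0 for every χ. So ι(x′_l) → s by (3.1).

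For every tight j, the value α_j(x′_l) is independent of l and tends to λ_j, so it equals λ_j. The remaining inequalities hold for large l. Thus x′_l ∈ D for large l. ∎

Fix a norm on M_ℝ = M ⊗_F ℝ and weights c_χ = c_{−χ} > 0 with Σ c_χ(1 + ‖χ‖) < ∞. Put

μ(s) = Σ_{χ∈Ψ} c_χ s_χ χ,  Z = μ(J^Ψ).

The set Z is an r-dimensional convex body. The map μ is modelled on the toric moment map and on de Bruijn's dualization of multigrids.

**Lemma 2.** *The map μ: Â → Z is a homeomorphism. The preimage of the interior of Z is {s : |s_α| < 1 for all α ∈ Φ}.*

*Proof. Injectivity.* Suppose s ≠ s′ and μ(s) = μ(s′). The set P = {χ : s_χ > s′_χ} is nonempty, and

Σ_{χ∈P} c_χ(s_χ − s′_χ)χ = 0.

In finite dimension, a countable convex combination of points lies in their convex hull. So there is a nonempty finite relation Σ b_χ χ = 0 with χ ∈ P and b_χ > 0. The χ lie in M, so we may take b_χ ∈ F.

If ι(x) and ι(x′) are close enough to s and s′, then χ(x) > χ(x′) for these finitely many χ. This contradicts the relation.

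*Surjectivity.* Let Ψ′ be finite and symmetric, with Φ ⊂ Ψ′ ⊂ Ψ. Let z be an interior point of Σ_{Ψ′} c_χ Jχ, and fix a δ-net (a_j).

Given real numbers b₁ < … < b_N, choose an increasing homeomorphism g: ℝ → (−1,1) with g(b_j) = q(a_j). A primitive g̃ of g satisfies g̃(t) = |t| + o(|t|). Since z is interior, the function

u ↦ Σ_{Ψ′} c_χ g̃(u(χ)) − u(z)

on the dual of M_ℝ tends to +∞ at infinity. At a minimum u we have Σ_{Ψ′} c_χ g(u(χ))χ = z.

Let 𝒮 be the finite set of sign patterns (sign(u(χ) − b_j))_{χ,j} that arise in this way, as b and g vary. Consider the sentence "for all b₁ < … < b_N there is a point whose sign pattern lies in 𝒮". It holds in ℝ, hence in Γ by (T). Applying it to (a_j) gives x ∈ A with the same sign pattern as one of these minima. Then |q(χ(x)) − g(u(χ))| < δ for χ ∈ Ψ′, so

‖μ(ι(x)) − z‖ ≤ δ Σ_Ψ c_χ‖χ‖ + Σ_{Ψ∖Ψ′} c_χ‖χ‖.

Let δ tend to 0 and let Ψ′ exhaust Ψ. The compact set μ(Â) is then dense in Z, so it equals Z. A continuous bijection of compact Hausdorff spaces is a homeomorphism.

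*The boundary.* The point μ(s) lies on the boundary of Z exactly when some real linear form u ≠ 0 attains its maximum on Z there. This means that s_χ = 1 whenever u(χ) > 0. In that case s_α = 1 for some root α.

Conversely, let s = lim ι(x_l) have s_α = 1. Then m_l = max_i |α_i(x_l)| eventually exceeds every element of Γ. Put

u_l(α_i) = sup{c ∈ F : c m_l ≤ α_i(x_l)}.

These real numbers satisfy max_i |u_l(α_i)| = 1. Passing to a subsequence, u_l → u ≠ 0. If u(χ) > 0, then eventually χ(x_l) ≥ c m_l for a fixed c > 0. So s_χ = 1. ∎

## 4. A monotone contraction of the sector

**Proposition 3.** *There is a strong deformation retraction h_t of Ĉ onto ι(0) such that h_t(s)_α ≤ s_α for every positive root α and all s and t.*

*Proof.* Put C_k = {x ∈ C : α₁(x) = … = α_{k−1}(x) = 0}. Then C₁ = C and C_{r+1} = {0}. It suffices to deform Ĉ_k onto Ĉ_{k+1} subject to the stated inequality.

Let p: C_k → C_{k+1} set the α_k-coordinate to zero. Write χ_k for the coefficient of α_k in χ, and put Ψ_k = {χ ∈ Ψ : χ_k > 0}. We need two properties of Ψ.

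(a) For χ ∈ Ψ, the form χ∘p agrees on C_k with an element of Ψ ∪ {0}.

(b) For χ, χ′ ∈ Ψ_k, the form χ/χ_k − χ′/χ′_k agrees on C_k with an element η ∈ Ψ ∪ {0} having η_k = 0.

In Case U both are obvious. In Case P, take α_i = x_i − x_{i+1}. On C_k we have x₁ = … = x_k, and p replaces these entries by x_{k+1}. This gives (a). On C_k, each element of Ψ_k equals x₁ − x_i for some i > k, and it has χ_k = 1. This gives (b).

By (a), p extends to a continuous retraction p̂: Ĉ_k → Ĉ_{k+1}. It preserves the coordinates s_χ with χ_k = 0.

*Step 1: the fibres of p̂ are totally ordered.* Let p̂(s) = p̂(s′). We claim that there are no χ, χ′ ∈ Ψ_k with s_χ > s′_χ and s_{χ′} < s′_{χ′}.

Suppose there are. By density, choose a, a′, b, b′ ∈ Γ with

s′_χ < q(a′) < q(a) < s_χ and s_{χ′} < q(b) < q(b′) < s′_{χ′}.

Put d = a/χ_k − b/χ′_k and d′ = a′/χ_k − b′/χ′_k. Then q(d′) < q(d). In Case U this holds because d′ < d, and in Case P it follows from (S3).

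Let η be as in (b). Points x, x′ ∈ C_k that approximate s, s′ closely enough satisfy η(x) > d and η(x′) < d′. Hence

s_η ≥ q(d) > q(d′) ≥ s′_η.

Since η_k = 0, this contradicts p̂(s) = p̂(s′).

Now define the continuous function

ℓ(s) = Σ_{χ∈Ψ_k} c_χ (s_χ − p̂(s)_χ) ≥ 0.

The claim gives the following implication:

p̂(s) = p̂(s′) and ℓ(s) ≤ ℓ(s′) imply s_χ ≤ s′_χ whenever χ_k ≥ 0.  (4.1)

In particular (p̂,ℓ) is injective. It is therefore a homeomorphism of Ĉ_k onto a compact set R ⊂ Ĉ_{k+1} × [0,∞).

*Step 2: if (y,v) ∈ R and 0 ≤ t ≤ 1, then (y,tv) ∈ R.* As R is closed, it suffices to treat the image of ι(x) for x ∈ C_k.

For τ ∈ Γ with 0 ≤ τ ≤ α_k(x), let x(τ) be x with its α_k-coordinate replaced by τ. Then p(x(τ)) = p(x) and χ(x(τ)) = χ(p(x)) + χ_kτ. The function f(τ) = ℓ(ι(x(τ))) is nondecreasing and runs from 0 to ℓ(ι(x)).

Fix a δ-net, and a finite subset of Ψ_k whose complement has total weight less than δ. Subdivide the range of τ at the finitely many points where one of these forms takes a value in the net. Between consecutive subdivision points, f increases by at most δΣc_χ + 2δ. So the values of f are dense in [0, ℓ(ι(x))]. Since R is closed, Step 2 follows.

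*Step 3.* The formula

s ↦ (p̂,ℓ)⁻¹(p̂(s), (1−t)ℓ(s))

now defines a strong deformation retraction of Ĉ_k onto Ĉ_{k+1}. A positive root has nonnegative α_k-coefficient, so (4.1) gives the required inequality. ∎

## 5. The space X

Let I be a building over (Γ,Λ), in Case U or Case P.

### Gluing and property (1)

Take one copy of Â for each chart. Declare (φ,s) ∼ (ψ,s′) if there are a polyhedron D and w ∈ W_Λ such that φ = ψw on D, s ∈ D̂ and s′ = ws. This relation is reflexive and symmetric, and it is transitive by Lemma 1.

Let X be the quotient space, and let φ̂: Â → X be the natural maps. Automorphisms of I permute the charts, so they act on X by homeomorphisms.

An element w that fixes D pointwise also fixes D̂ pointwise. So each φ̂ is injective. For D and w as in (B1),

φ̂⁻¹(ψ̂(Â)) = D̂, and φ̂ = ψ̂w on D̂.  (5.1)

Hence each φ̂ is a closed embedding. For E = φ(A) put Ê = φ̂(Â). This is a closed r-ball by Lemma 2.

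The maps φ(x) ↦ φ̂(ι(x)) define an equivariant map I → X with dense image. Any two points of I lie in a common apartment, and q is injective on Λ. So the map is injective on special points. In Case U it is therefore injective.

Taking closures in (B2) shows that every pair in Ê × Ê′ lies in some Ê_i. Together with (5.1), this proves (1).

### Retractions and property (2)

We use the classical retraction based at the germ of a sector. Fix a chart φ. For ε > 0 in Γ, let B_ε = {0 ≤ α_i ≤ ε for all i}, and let x_ε be the point with all α_i equal to ε. Call a chart *adapted* if it agrees with φ on some B_ε.

We claim that each Ê is covered by the completed images of finitely many adapted charts. Apply (B2) to E and φ(A), and choose finitely many inequalities α ≤ λ defining each polyhedron φ⁻¹(E_i). Take ε so small that |α(x_ε)| < |λ| for all these inequalities with λ ≠ 0.

Each of these polyhedra that contains x_ε then contains B_ε. By (B1), the corresponding E_i have adapted charts. They cover E, because each point of E lies in some E_i together with φ(x_ε). Taking closures proves the claim.

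For two adapted charts, the element w of (B1) fixes some B_ε, so w = 1. By (5.1), the maps ψ̂⁻¹ for adapted ψ glue to a map ρ: X → Â. By the claim, ρ is continuous and finite-to-one on each Ê. So ρ is continuous, and φ̂ρ is a retraction onto φ̂(Â).

Any two points lie in a common Ê, so these retractions separate points. Thus X is Hausdorff.

A subset of a fibre of ρ meets each Ê in a finite set, so it is closed. The fibres are therefore closed and discrete. Hence ρ is finite-to-one on any compact Y ⊂ X.

A continuous map Y → Y′ of compact Hausdorff spaces with fibres of dimension at most zero satisfies dim Y ≤ dim Y′ [E, §3.3]. So dim Y ≤ r. This proves (2).

### Contractibility and property (3)

Fix a special point o.

**Lemma 4.** *The map ⊔_φ Ĉ → X, where φ runs over the charts centred at o, is a quotient map.*

*Proof.* By (B2), each apartment is covered by finitely many apartments containing o. Also Â is the union of the sets wĈ for w ∈ W. So each Ê is covered by finitely many of the closed sets φ̂(Ĉ). ∎

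**Lemma 5.** *Let φ and ψ be centred at o. Suppose φ̂(s) = ψ̂(s′) with s, s′ ∈ Ĉ. Then s = s′. Moreover φ̂(y) = ψ̂(y) for every y ∈ Ĉ such that y_α ≤ s_α for all positive roots α.*

*Proof.* Take D and w from (B1). Then 0 ∈ D and w(0) = 0, so w ∈ W. By (5.1), s ∈ D̂ and s′ = ws.

The polyhedron D₁ = D ∩ C ∩ w⁻¹C contains 0, and s ∈ D̂₁ by Lemma 1. Each W-orbit meets C only once, so w fixes D₁ pointwise. Hence s′ = s, and φ̂ = ψ̂ on D̂₁.

It remains to show that y ∈ D̂₁. Let α ≤ λ be a defining inequality of D₁. Then λ ≥ 0, since 0 ∈ D₁. If α is negative, then y_α ≤ 0 ≤ q(λ). If α is positive, then y_α ≤ s_α ≤ q(λ). Now apply Lemma 1. ∎

For φ centred at o and s ∈ Ĉ, put

h̃_t(φ̂(s)) = φ̂(h_t(s)).

This is well defined by Proposition 3 and Lemma 5. It is jointly continuous by Lemma 4, because the product of a quotient map with the identity of [0,1] is a quotient map.

So h̃ is a strong deformation retraction of X onto o. An automorphism fixing o permutes the charts centred at o, so it commutes with h̃_t. Finally, 0 ≤ h_t(s)_α ≤ s_α for positive α, so Lemma 2 shows that h̃_t preserves X°. This proves (3).

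## 6. Reductions

Let H be a convex subgroup with 0 ≠ H ≠ Γ. Let Λ′ be the image of Λ in Γ′ = Γ/H. Let pr: A → A′ be the induced map of model apartments, with kernel A_H.

A *reduction* is a map π from I to a building I′ over (Γ′,Λ′) with the following property. For each chart φ there is a chart φ′ with πφ = φ′pr, and every chart of I′ arises in this way. Examples are the projections of [HIL] and the reduction of norms modulo H.

Choose a scale q′ on Γ′ belonging to the same case as q. In Case U one exists because a set of coset representatives embeds Γ′ in Γ as an ordered set.

The rule κ(q(a)) = q′(a + H) is well defined and nondecreasing, with dense domain and dense image. So it extends to a continuous map κ: J → J. Applied coordinatewise, it gives a continuous surjection κ: Â → Â′.

The maps φ̂′κ are compatible with (5.1), since they are compatible on the dense subset ι(D) of D̂. They define a continuous surjection π̂: X(I) → X(I′) extending π.

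Put e = sup q(H). In J we have κ⁻¹(0) = [−e,e], and q/e restricts to a scale on H belonging to the same case.

**Lemma 6.** *The fibre of κ: Â → Â′ over ι(0) is the closure Â_H of ι(A_H).*

*Proof.* Let s ∈ Â have all its coordinates in [−e,e]. Since s_{−χ} = −s_χ, a basic neighbourhood of s in the fibre is given by finitely many conditions s_χ > q(a_χ) with a_χ ∈ H.

Choose b_χ ∈ H with q(a_χ) < q(b_χ) < s_χ. The system χ(x) > b_χ has a solution in A, because s ∈ Â. By (T) it has a solution in A_H. The reverse inclusion is clear. ∎

Let o ∈ I′ be special. The charts φ with φ′(0) = o, restricted to A_H, make π⁻¹(o) a building over (H, Λ ∩ H). Indeed, an inequality α ≤ λ with λ ∉ H holds everywhere or nowhere on A_H. An element of W_Λ that maps some point of A_H into A_H lies in W_{Λ∩H}. This gives (B1). For (B2), keep those E_i that meet π⁻¹(o).

Suppose φ̂(Â) meets π̂⁻¹(o). By (5.1), Lemma 1 and (S1), we have o ∈ φ′(A′). After composing φ with a translation, we may assume φ′(0) = o. By Lemma 6, the fibre then meets φ̂(Â) in φ̂(Â_H).

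An inequality s_α ≤ q(λ) with λ ∉ H holds everywhere or nowhere on Â_H. So Lemma 1, applied over Γ and over H, shows that D̂ ∩ Â_H is the closure of ι(D ∩ A_H). The pieces φ̂(Â_H) are therefore glued exactly as in X(π⁻¹(o)).

The fibre is closed in X(I), so it has the weak topology with respect to these pieces. This proves (4).

## 7. The cellular model for PGL_m

Let X_{m,n} be the completion, in Case P, of the building of norms. Properties (1)–(4) have been proved.

In (4), the building π⁻¹(o) is the building of norms over the residue field of ω mod H. Indeed, normalize a norm in the fibre so that it reduces to the norm of a fixed lattice representing o. It then induces an H-valued norm on the residue space of that lattice. This identifies the two buildings chart by chart.

**Cells.** The 1-cells of L_n are the open intervals between consecutive integers, at each level. All other points are 0-cells. Two points of Â lie in the same *cell* if each coordinate s_{ij} lies in the same cell of L_n for both.

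The group W_Λ permutes the cells, and each D̂ is a union of cells by Lemma 1. So cells are well defined in X_{m,n}.

Write Â_n(S) for the completed apartment with index set S, and let Â₀(S) be a point. A point s ∈ Â_n(S) is equivalent to the following data:

- (i) an ordered partition of S into blocks;
- (ii) for each block, a real vector (u_i) modulo constants;
- (iii) for each class S′ of indices in one block whose u_i are congruent modulo ℤ, a point s′ ∈ Â_{n−1}(S′).

The coordinate s_{ij} is ±∞ for different blocks. It is u_i − u_j for different classes in one block. Within a class it is (u_i − u_j, s′_{ij}).

To see the equivalence, note that (i) and (ii) describe the image of s in Â₁(S). Datum (iii) comes from Lemma 6, after restricting to S′ and translating. Conversely, any such data arise as a limit. Take the first coordinates to be u_i plus a large multiple of the block number, and let the remaining coordinates approximate the points s′.

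A cell is specified by (i), a face of the alcove tiling for each vector in (ii), and a cell for each point in (iii). By induction it is a product of open simplices.

Parametrize the closed 1-cells of L_n affinely. The product is then affinely embedded in a product of closed cells, so its closure is the product of the closed simplices.

When u moves to a proper face, some classes merge. The new datum (iii) is obtained by concatenating the ordered partitions of the old ones and keeping their other data. So every open face of the closure is again a cell. This proves (5).

**Norms.** To a norm ν attach the function c_ν(v,w) = q(ν(v) − ν(w)) on pairs of nonzero vectors. For ν = ν_{e,x} and s = ι(x),

c_ν(v,w) = min_{i: v_i≠0} max_{j: w_j≠0} ( s_{ij} ∔ (ω(v_i) − ω(w_j)) ),

where s_{ii} = 0. The right side is continuous in s ∈ Â. By density it is compatible with the gluing, so it defines a function c_ξ for every ξ ∈ X_{m,n}.

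We have c_ξ(e_i,e_j) = s_{ij}, and any two points lie in a common Ê. Hence ξ ↦ c_ξ is injective. So X_{m,n} is identified with the set of pointwise limits of sequences c_{ν_l} in which the norms ν_l are diagonal in one basis. This proves (6).

**Parshin's tree.** For m = n = 2 we have Â = L₂. This is the apartment of [P1, Proposition 3 and Picture 2]. His vertices x_{i,j}, z_j, y_j, x₀, x_∞ correspond to (j,i), (j,−∞), (j,+∞), −∞, +∞.

Two of his apartments meet in an interval, if they meet at all [P1, proof of Theorem 5]. Two apartments through a boundary vertex share a ray converging to it. At an inner boundary vertex they also share the unique edge at that vertex [P1, Proposition 2 and its Corollary 1].

So their intersection is the smallest closed interval containing their common lattice classes. By (5.1), the same holds in X_{2,2}, and the gluings agree. The convergent sequences that define his topology [P1, Definition 6] are those converging within an apartment, so the topologies agree too. This proves (7) and completes Theorem B.

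## 8. Sharpness

**The condition on Γ.** Suppose an apartment lies in a ball, with relatively closed half-apartments. Then it has a countable base (U_l). Fix a root α and put

λ ↦ Σ { 2^{−l} : U_l meets {α ≤ λ} }.

The closed sets {α ≤ λ} strictly increase with λ, so this is a strictly increasing map Γ → ℝ. This completes Theorem A.

**The choice of Ψ.** Lemmas 1 and 2 hold for any root system with Ψ = Φ and Parshin's scale. Proposition 3 does not.

**Proposition 7.** *Let Φ = Ψ = D₄, Λ = ℤ², Γ = ℝ² and q = q₂. No contraction of Â to ι(0) preserves every completed half-apartment containing ι(0).*

*Proof.* Number the simple roots α₀,…,α₃, with α₀ the central one. For i = 1, 2, 3 put

γ_i = α₀ + α₁ + α₂ + α₃ − α_i.

The roots γ₁, γ₂, γ₃, α₀ are mutually orthogonal, and the ±γ_i are the only roots orthogonal to α₀.

Write points of A as pairs of real vectors. Fix a strictly dominant coweight u and put

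z_l = (u, lγ₁^∨ + lγ₂^∨ + 3lγ₃^∨ + l²α₀^∨).

Then ι(z_l) converges to a point z ≠ ι(0), with z_{γ_i} = (γ_i(u), +∞). For every root β ≠ ±γ_i we have z_β = (β(u), ±∞), with the sign of β(α₀^∨). The limit is unchanged if the coefficient 3l is moved to γ₁^∨ or γ₂^∨.

Suppose h_t is a contraction as in the statement. Let U be the neighbourhood of z given by s_{γ_i} > q(γ_i(u),0) for i = 1, 2, 3. Suppose y = h_t(z) lies in U.

By hypothesis and Lemma 1, h_t(ι(z_l)) lies in the completion of the polyhedron z_l − C. So there are d_l ∈ C with ι(z_l − d_l) → y. Since y ∈ U, for large l we have

γ₁(d_l) < (0,2l) and γ₂(d_l) < (0,2l).

Every simple root occurs in γ₁ or γ₂, so d_l = (0, O(l)). Also γ₃(d_l) ≤ γ₁(d_l) + γ₂(d_l) < (0,4l), whereas γ₃(z_l) = (γ₃(u), 6l).

It follows that y_{γ₃} = z_{γ₃}, and that y_β = z_β for all β ≠ ±γ_i. Moving the coefficient 3l gives the same conclusion for γ₁ and γ₂. So y = z.

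Thus {t : h_t(z) = z} = {t : h_t(z) ∈ U} is open and closed in [0,1]. It contains 0 but not 1, which is impossible. ∎
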